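\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\DK}{DK_{N,d}}
\newcommand{\Kdd}{K_{d,d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Matchings and Independent Sets of a Fixed Size\\ by Direct Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the theorems of Carroll, Galvin and Tetali on the number of matchings, and of independent sets, of a fixed size in a $d$-regular graph. For matchings, the upper bound comes from choosing edges one at a time, and the lower bound for disjoint copies of $\Kdd$ from one application of the Cauchy--Schwarz inequality. For independent sets, we sort the sets by the first neighbor of a given vertex that they contain. This yields the sharp bound on the partition function in a few lines, for bipartite and non-bipartite graphs alike. No entropy inequality, theorem on roots of polynomials or linear program is needed.
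\end{abstract}

\section{Introduction}

How many matchings, or independent sets, of a prescribed size can a $d$-regular graph on $N$ vertices have? When $2d|N$, the natural candidate for the maximum is the graph $\DK$ whose $N/2d$ components are all copies of $\Kdd$. Carroll, Galvin and Tetali \cite{CGT} showed that this candidate is correct to first order on the logarithmic scale. The purpose of this note is to prove their two theorems by elementary counting. Throughout, graphs are simple, $d\geq 1$, $\log$ means $\log_2$, and $H(x)=-x\log x-(1-x)\log(1-x)$, with $0\log 0=0$. Statements about $\DK$ assume that $2d|N$.

Let $m_\ell(G)$ count the matchings of $G$ that have $\ell$ edges. The case of perfect matchings in bipartite graphs is covered by a theorem of Br\'egman \cite{Bregman}, whose regular case is the following.

\begin{theorem}[Br\'egman]
If $G$ is a $d$-regular bipartite graph on $N$ vertices, then $m_{N/2}(G)\leq (d!)^{N/2d}$.
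\end{theorem}

Equality holds for $\DK$. The Upper Matching Conjecture of Friedland, Krop and Markstr\"om \cite{FKM} predicts that the same graph is extremal at every size.

\begin{conjecture}\label{conj-match}
If $G$ is $d$-regular on $N$ vertices and $2d|N$, then $m_\ell(G)\leq m_\ell(\DK)$ for every $\ell$.
\end{conjecture}

Here is the main theorem of \cite{CGT}, with its error term made explicit.

\begin{theorem}\label{thm-match}
Let $G$ be $d$-regular on $N$ vertices, let $0\leq\ell\leq N/2$ be an integer, and put $\alpha=2\ell/N$. Then
\begin{equation}\label{match-ub}
\log m_\ell(G)\leq \frac N2\big[\alpha\log d+H(\alpha)\big],
\end{equation}
while
\begin{equation}\label{match-lb}
\log m_\ell(\DK)\geq \frac N2\left[\alpha\log d+2H(\alpha)+\alpha\log\frac{\alpha}{e}-\frac{2\log(d+1)}{d}\right].
\end{equation}
\end{theorem}

In \cite{CGT} the last term of (\ref{match-lb}) is written $\Omega(\frac{\log d}{d})$, with a constant that depends on $\alpha\in(0,1)$. The constant produced there is negative, and it has to be (see Remark \ref{rem-sign}). Ours is independent of $\alpha$.

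The proof of (\ref{match-ub}) in \cite{CGT} goes through a bound on the matching polynomial. That bound is derived from Friedgut's weighted entropy inequality \cite{Friedgut} or, in a shorter argument due to Gurvits, from the Heilmann--Lieb theorem on real roots \cite{HL}. The lower bound is obtained there by rounding to a nearly largest term of a multiple sum and estimating it with Stirling's formula. It also follows from Friedland's proof of Tverberg's conjecture on permanents \cite{Friedland}. Sharper upper bounds have since been found with heavier tools, by Ilinca and Kahn \cite{IK} using entropy and by Davies, Jenssen, Perkins and Roberts \cite{DJPR} using linear programming. Davies, Jenssen and Perkins \cite{DJP} proved Conjecture \ref{conj-match} for $N$ large in terms of $d$. We use none of these results. Instead we count matchings whose edges have been put in order, after which each half of Theorem \ref{thm-match} takes a few lines.

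\medskip

The story for independent sets is parallel. Let $i_t(G)$ count the independent sets of $G$ that have $t$ vertices, and let
$$
Z(G)=Z_\lambda(G)=\sum_{t\geq 0} i_t(G)\lambda^t
$$
be the partition function. The next result was proved for bipartite graphs by Kahn \cite{Kahn} (at $\lambda=1$) and by Galvin and Tetali \cite{GT}, and for all graphs by Zhao \cite{Zhao}.

\begin{theorem}[Kahn, Galvin--Tetali, Zhao]\label{thm-Z}
If $G$ is $d$-regular on $N$ vertices and $\lambda\geq 0$, then
$$
Z_\lambda(G)\leq \big(2(1+\lambda)^d-1\big)^{N/2d}.
$$
\end{theorem}

The right side is $Z_\lambda(\DK)$ when $2d|N$, and Kahn \cite{Kahn} conjectured that the comparison holds one coefficient at a time.

\begin{conjecture}\label{conj-ind}
If $G$ is $d$-regular on $N$ vertices and $2d|N$, then $i_t(G)\leq i_t(\DK)$ for every $t$.
\end{conjecture}

This too is known for $N$ large in terms of $d$ \cite{DJP}. We prove the second theorem of \cite{CGT} in the following slightly stronger form.

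\begin{theorem}\label{thm-ind}
Let $G$ be $d$-regular on $N$ vertices, let $0\leq t\leq N/2$ be an integer, and put $\alpha=2t/N$. Then
\begin{equation}\label{ind-ub}
i_t(G)\leq
\begin{cases}
2^{\frac N2\left(H(\alpha)+\frac1d-\frac{\log e}{2d}(1-\alpha)^d\right)} & \text{for every $G$,}\\[4pt]
2^t\binom{N/2}{t} & \text{if $G$ has a perfect matching,}
\end{cases}
\end{equation}
while
\begin{equation}\label{ind-lb}
i_t(\DK)\geq
\begin{cases}
\binom{N/2}{t}\,2^{\frac N{2d}\left(1-(1-\alpha)^d\right)} & \text{for every $t$,}\\[4pt]
2^t\binom{N/2}{t}\prod_{j=1}^{t-1}\left(1-\frac{2jd}{N}\right) & \text{if $t\leq N/2d$.}
\end{cases}
\end{equation}
\end{theorem}

In \cite{CGT} the first line of (\ref{ind-ub}) is stated for bipartite $G$, and the weaker bound $2^{\frac N2(H(\alpha)+2/d)}$ for general $G$. The first line of (\ref{ind-lb}) appears there with an extra factor $1-1/c$ and with $c(1-\alpha)^d$ in place of $(1-\alpha)^d$, for any $c>1$. Both changes decrease the bound, so Theorem \ref{thm-ind} contains all five of the original estimates.

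The difficulty in Theorem \ref{thm-ind} lies in Theorem \ref{thm-Z}, so we prove that as well. Two short routes to it are described in the survey \cite{ZhaoSurvey}. One treats bipartite graphs by entropy, or by a generalized H\"older inequality \cite{LZ}, and then reaches general graphs through Zhao's swapping injection. The other, introduced in \cite{DJPR}, bounds the logarithmic derivative of $Z(G)$ by solving a linear program over the possible views of a neighborhood. A streamlined version of this, due to Perkins, is presented in \cite[Section 6]{DK}.

Our proof takes from \cite{DJPR} both the plan of bounding the logarithmic derivative and the inequality (\ref{diff}) that is to be proved. The simplification is that (\ref{diff}) is read off from a single identity, (\ref{first}), with nothing to optimize and no separate treatment of triangles. The closest argument we know is in recent work of Chang, Fang, Gao and Yang \cite[Section 2]{CFGY} on hypergraphs. They split according to the first occupied edge in the link of a vertex, and combine this with Harris's inequality, the Kruskal--Katona theorem and a criterion of Dughmi. We make the corresponding split for graphs, and need only that deleting a vertex divides $Z$ by at most $1+\lambda$.

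\section{Counting Matchings}

We count \emph{ordered} matchings, that is, sequences of $\ell$ pairwise disjoint edges. A graph $G$ has $\ell!\,m_\ell(G)$ of these.

\begin{lemma}\label{lem-match}
Let $0\leq \ell\leq n$ be integers and let $N=2n$.
\begin{enumerate}
\item[(a)] Every $d$-regular graph $G$ on $N$ vertices has $m_\ell(G)\leq \binom n\ell d^\ell$.
\item[(b)] If $d|n$, then $m_\ell(\DK)\geq \binom n\ell^2\,\ell!\,(d/n)^\ell$.
\end{enumerate}
\end{lemma}

Part (a) is immediate for bipartite graphs, where one picks $\ell$ vertices in one class and an edge at each. Adding the edges in sequence makes the bipartition unnecessary. This is the familiar count from the birthday problem (compare \cite{Perkins}), and we claim no novelty for the device. Part (b) is the special case for $\DK$ of the Friedland--Tverberg inequality (see \cite{Friedland} and \cite[Section 2]{FKLM}). The point here is that this case has a very short proof.

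\begin{proof}[Proof of Lemma \ref{lem-match}]
(a) Once $j$ disjoint edges have been chosen, $2(n-j)$ vertices remain uncovered. They have degree $d$, so they span at most $d(n-j)$ edges. Hence
$$
\ell!\,m_\ell(G)\leq\prod_{j=0}^{\ell-1}d(n-j)=\ell!\binom n\ell d^\ell .
$$

(b) Fix a bipartition $A\cup B$ of $\DK$, and number the components $1,\dots,k$, where $k=n/d$. The \emph{type} of a sequence of $\ell$ vertices is the word in $\{1,\dots,k\}^\ell$ that lists their components. Let $f(w)$ be the number of sequences of $\ell$ distinct vertices of $A$ that have type $w$. By symmetry the count for $B$ is the same. An ordered matching is exactly a pair of such sequences, one in $A$ and one in $B$, of equal type. There are $k^\ell$ words, so by Cauchy--Schwarz
$$
\ell!\,m_\ell(\DK)=\sum_w f(w)^2\geq\frac1{k^\ell}\Big(\sum_w f(w)\Big)^2=\Big(\frac dn\Big)^{\ell}\left(\ell!\binom n\ell\right)^2. \qedhere
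$$
\end{proof}

To pass to logarithms we use two standard estimates: for integers $0\leq s\leq m$ with $m\geq1$,
\begin{equation}\label{standard}
\frac{2^{mH(s/m)}}{m+1}\leq\binom ms\leq 2^{mH(s/m)}
\qquad\text{and}\qquad s!\geq\Big(\frac se\Big)^s .
\end{equation}
(With $p=s/m$, the number $\binom ms2^{-mH(p)}$ is the largest of the $m+1$ terms in the expansion of $(p+(1-p))^m=1$. Also $s^s/s!$ is one term of the series for $e^s$.)

\begin{proof}[Proof of Theorem \ref{thm-match}]
Since $N$ may be odd, we apply part (a) of the lemma to the disjoint union $2G$ of two copies of $G$. This gives
$$
m_\ell(G)^2\leq m_{2\ell}(2G)\leq\binom N{2\ell}d^{2\ell}\leq 2^{NH(\alpha)}d^{\alpha N},
$$
which is (\ref{match-ub}).

For the lower bound put $n=N/2$, so that $\ell=\alpha n$. Part (b) and (\ref{standard}) give
$$
m_\ell(\DK)\geq\frac{2^{2nH(\alpha)}}{(n+1)^2}\left(\frac{\alpha d}{e}\right)^{\alpha n}.
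$$
As $n\geq d$, Bernoulli's inequality gives $n+1\leq(d+1)^{n/d}$, and (\ref{match-lb}) follows.
\end{proof}

\begin{remark}\label{rem-sign}
When $N=2d$ we have $m_\ell(\DK)=\binom d\ell^2\ell!$. For fixed $\alpha\in(0,1)$, Stirling's formula shows that the logarithm of this number is
$$
d\left[\alpha\log d+2H(\alpha)+\alpha\log\frac\alpha e\right]-\frac12\log d+O_\alpha(1).
$$
So neither the sign nor the order of the last term in (\ref{match-lb}) can be improved in general.
\end{remark}

\section{Counting Independent Sets}

We first prove Theorem \ref{thm-Z}, and then the four bounds of Theorem \ref{thm-ind} in the order stated. Put $q=1+\lambda$ and $n=N/2$. Write $\Gamma(v)$ for the set of neighbors of $v$, and $\Gamma[v]$ for $\Gamma(v)\cup\{v\}$.

For a vertex $u$ of any graph $F$, the independent sets that contain $u$ contribute $\lambda Z(F-\Gamma[u])$ to $Z(F)$. This has two consequences:
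\begin{equation}\label{basic}
Z(F)\leq q\,Z(F-u)\qquad\text{and}\qquad Z'(F)=\sum_{u}Z(F-\Gamma[u]),
\end{equation}
where the prime denotes differentiation in $\lambda$. The first holds because $Z(F-\Gamma[u])\leq Z(F-u)$. The second holds because a set of size $t$ is counted once for each of its $t$ vertices.

\begin{proof}[Proof of Theorem \ref{thm-Z}]
Fix a vertex $v$ and list its neighbors as $w_1,\dots,w_d$. An independent set either contains no $w_j$, in which case $v$ may be included or not, or it contains a first one. Therefore
\begin{equation}\label{first}
Z(G)=q\,Z(G-\Gamma[v])+\lambda\sum_{j=1}^d Z\big(G-(\Gamma[w_j]\cup\{w_1,\dots,w_{j-1}\})\big).
\end{equation}
The graph in the $j$th summand arises from $G-\Gamma[w_j]$ by deleting at most $j-1$ vertices. By (\ref{basic}), that summand is at least $q^{1-j}Z(G-\Gamma[w_j])$.

Average the resulting inequality over the $d$ cyclic shifts of the list, which put each neighbor once in each position. Since $\lambda\sum_{j=1}^d q^{1-j}=q-q^{1-d}$, we get
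$$
Z(G)\geq q\,Z(G-\Gamma[v])+\frac{q-q^{1-d}}{d}\sum_{w\in\Gamma(v)}Z(G-\Gamma[w]).
$$
Now sum over $v$. Each $w$ lies in $d$ neighborhoods, so (\ref{basic}) gives $NZ(G)\geq(2q-q^{1-d})Z'(G)$. That is,
\begin{equation}\label{diff}
\frac{Z'(G)}{Z(G)}\leq\frac{Nq^{d-1}}{2q^d-1}=\frac N{2d}\cdot\frac{(2q^d-1)'}{2q^d-1}.
\end{equation}
Both $Z(G)$ and $2q^d-1$ equal $1$ at $\lambda=0$, so integrating from $0$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ind}]
For the first bound in (\ref{ind-ub}) we keep a single term of the partition function, as in \cite{CGT}. By Theorem \ref{thm-Z}, $i_t(G)\lambda^t\leq q^n(2-q^{-d})^{n/d}$. With $\lambda=p/(1-p)$ this reads
$$
i_t(G)\,p^t(1-p)^{n-t}\leq\big(2-(1-p)^d\big)^{n/d}.
$$
It holds for $0<p<1$, and so by continuity for $0\leq p\leq 1$. Take $p=\alpha$. The left side becomes $i_t(G)2^{-nH(\alpha)}$, and $2-x\leq 2e^{-x/2}$ applied to $x=(1-\alpha)^d$ gives the bound.

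If $G$ has a perfect matching, then an independent $t$-set consists of one endpoint from each of $t$ of its $n$ edges. This gives the second bound in (\ref{ind-ub}), as in \cite{CGT}.

For the first bound in (\ref{ind-lb}) we use the same description of the independent sets of $\DK$ as \cite{CGT}, but finish with Jensen's inequality in place of Markov's. Fix a perfect matching $M$ of $\DK$. For a $t$-subset $S$ of $M$, let $X(S)$ be the number of components that contain an edge of $S$. A choice of one endpoint from each edge of $S$ is independent exactly when, within each component, all the chosen endpoints are on the same side. So, with $S$ uniformly random,
$$
i_t(\DK)=\binom nt\,\mathbb E\,2^{X(S)}\geq\binom nt\,2^{\mathbb E X(S)}.
$$
Examine in turn the $d$ edges of $M$ in one component. Given that the first $j$ are outside $S$, the next is in $S$ with probability $t/(n-j)\geq\alpha$. The component is thus missed with probability at most $(1-\alpha)^d$. Hence $\mathbb EX(S)\geq\frac nd\left(1-(1-\alpha)^d\right)$, as required.

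Finally, for $t\leq N/2d$, we follow \cite{CGT} and count the sets that have their $t$ vertices in different components:
$$
i_t(\DK)\geq\frac1{t!}\prod_{j=0}^{t-1}(N-2jd)\geq 2^t\binom nt\prod_{j=1}^{t-1}\left(1-\frac{2jd}N\right),
$$
where we used $N^t/t!\geq 2^t\binom nt$.
\end{proof}

\begin{remark}
Identity (\ref{first}) also gives Conjecture \ref{conj-ind} for all $N$ and $d$ in the range $t\leq k+1$, where $k=N/2d$. The inequality in (\ref{basic}) holds coefficientwise in $\lambda$. So if we multiply (\ref{first}) by $q^{d-1}$ before estimating, the proof above shows that $(2q^d-1)Z'(G)\leq Nq^{d-1}Z(G)$ coefficientwise. Comparing coefficients of $\lambda^{t-1}$, and using $N\binom{d-1}{j-1}=2kj\binom dj$, we obtain
$$
t\,i_t(G)\leq 2\sum_{j=1}^{\min\{d,t\}}\binom dj\big((k+1)j-t\big)\,i_{t-j}(G).
$$
Equality holds for $\DK$, since $Z(\DK)=(2q^d-1)^k$. For $t\leq k+1$ the multipliers on the right are nonnegative, and induction on $t$ gives $i_t(G)\leq i_t(\DK)$.
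\end{remark}

\end{document}
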